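# Near-Optimal Lifting of Markov Chains with One Bit of Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk on a network can often be accelerated by lifting, that is, by splitting each node into several states. Two states per node give the optimal mixing time on a cycle, and four give it on a grid. For general networks, the known near-optimal liftings may use polynomially many states per node. We show that two always suffice. On any graph with $n$ nodes and for any target distribution, some chain with two states per node mixes as fast as the best lifted chain of any size, up to a factor $(\log n)^{O(1)}\log(1/\pi_*)$, where $\pi_*$ is the smallest target probability. If the collapsed chain must equal a prescribed lazy reversible chain, three states per node suffice. Both numbers are best possible: on the $k\times k$ grid, where the optimum is $\Theta(k)$, one state fewer forces a mixing time of $\Omega(k^{4/3})$. Finally, we give a polynomial-time construction whose additional loss is $\exp(O((\log\log n)^2))$.

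## I. Introduction

Sampling by a random walk and averaging by a nonnegative linear iteration are both governed by the mixing time of a Markov chain on the network. A chain of conductance $\Phi$ needs $\Omega(1/\Phi)$ steps to mix. A reversible chain moves diffusively and often needs $1/\Phi^2$.

Diaconis, Holmes and Neal [2] removed this loss on a line by letting the walk remember one bit, its direction. Li, Zhang and Dai [1] did so for grids and geometric random graphs, with four compass directions per node. Both constructions rely on geometry. Chen, Lovász and Pak [3] proved that every chain has a lifting that mixes in time $1/\Phi$ up to logarithmic factors, but their walk remembers an entire path of a multicommodity flow. The size of that state space is one of the objections to the general construction raised in [1]. Jung, Shah and Shin [4] asked how small an optimal lifting can be, and reduced the number of transitions to $\tilde O(|E|/\Phi)$ on a graph with $|E|$ edges. This is still polynomially larger than the network whenever the gain from lifting is polynomial.

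In this paper we determine how much memory is needed to come within logarithmic factors of the optimum. Suppose first that only the graph and the stationary distribution are prescribed, as in the averaging problem of [1]. Then **two states per node suffice on every network** (Theorems 5.1 and 5.2). Suppose instead that the lifting must collapse exactly to a given lazy reversible chain, as in [3]. Then **three states per node suffice** (Theorem 5.1). Neither result assumes anything about degrees, weights or geometry, and both chains have $O(|E|)$ transitions.

Neither number can be lowered (Theorem 4.1). On the $k\times k$ grid, every doubly stochastic chain needs $\Omega(k^{4/3})$ steps. So does every two-state lifting of a reversible chain with uniform stationary distribution. In particular, the widely used liftings with a single sign variable and skew detailed balance [5] cannot attain the square-root speedup in two dimensions.

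The difficulty is that a walk with one bit can follow only two single-commodity flows through a node, whereas mixing requires many different flows. We therefore store the rest of the memory in the position of the walk. The network is divided into polylogarithmically many well-connected regions, and the bit selects between a different pair of flows in each region. The partition and the choice of flows build on ideas from constant-congestion routing [6]–[8] and the cut-matching game [9], [10].

Our results are asymptotic. The exponent of the logarithm is large, and we have not tried to reduce it. The chains run by local rules, but the rules are computed centrally.

Section II fixes notation. Section III gives a general scheme for two-layer chains, and Section IV proves the lower bound on the grid. Section V contains the construction for arbitrary networks, and Section VI its polynomial-time variant. Section VII discusses earlier work and Section VIII concludes. Three proofs are given in the Appendix.

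## II. Problem Formulation and Preliminaries

### A. Problem Formulation

Let $G$ be a connected graph on a set $V$ of $n\ge2$ nodes, and put $L=\log_2(2n)$. All implied constants are absolute.

A *chain over $G$* is a finite ergodic Markov chain $\tilde P$ in which each state $x$ belongs to a node $v(x)$, each node has a state, and each transition stays at a node or crosses an edge. Let $\tilde\pi$ be its stationary distribution and $\tilde Q(x,y)=\tilde\pi_x\tilde P(x,y)$ its stationary flux. Summing these over the states of each node gives the *marginal* $\pi$ and the flux of the *collapsed chain* on $V$. We call $\tilde P$ a *lifting* of its collapsed chain, and write $\pi_*=\min_v\pi_v$.

For $0<\epsilon\le 1/2$, the mixing time $T_{\rm mix}(\tilde P,\epsilon)$ is the least $t$ such that $\|\tilde P^t(x,\cdot)-\tilde\pi\|_{TV}\le\epsilon$ for all $x$. The fill time $T_{\rm fill}(\tilde P,\epsilon)$ is the least $t$ such that $\tilde P^t(x,\cdot)>(1-\epsilon)\tilde\pi$ for all $x$.

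A chain with uniform marginal gives an averaging algorithm. Each node keeps one value per state, the network iterates $\mathbf y\leftarrow\tilde P^T\mathbf y$, and each node outputs the sum of its values. For nonnegative inputs, the time $T_{\rm ave}(\epsilon)$ to reach relative $\ell_1$ error $\epsilon$ is at most $T_{\rm mix}(\tilde P,\epsilon/2)$ [1, Lemma 3.1].

Throughout, $P$ denotes an irreducible reversible chain on $V$, with stationary distribution $\pi$, symmetric flux $Q(u,v)=\pi_uP_{uv}$, and conductance
$$\Phi=\min_{0<\pi(S)\le1/2}\frac{Q(S,V\setminus S)}{\pi(S)}.$$
It is *lazy* if $P_{vv}\ge1/2$ for all $v$.

### B. Markov Chain Preliminaries

Norms and inner products of functions on the states are taken in $\ell_2(\tilde\pi)$. Let $T_{\rm rel}(\tilde P)$ be the least $t$ such that $\|\tilde P^tf\|\le\|f\|/2$ for all $f$ of mean zero. Part a) below is a discrete form of the Gearhart–Prüss estimate (cf. [12]).

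**Lemma 2.1.**

a) If $\|f\|\le R\|f-z\tilde Pf\|$ for all complex $f$ of mean zero and all $|z|=1$, then $T_{\rm rel}\le2\lceil4R\rceil$.

b) $T_{\rm mix}(\tilde P,\epsilon)$ and $T_{\rm fill}(\tilde P,\epsilon)$ are $O\big(T_{\rm rel}\log\frac1{\epsilon\tilde\pi_*}\big)$.

c) $T_{\rm rel}\le4T_{\rm mix}(\tilde P,1/4)$, and $\|(I-\tilde P)^{-1}\|\le2T_{\rm rel}$ on functions of mean zero.

*Proof.* a) Put $T=\lceil4R\rceil$, $\chi_t=\min(t,2T-t)$ and $u(z)=\sum_{t=0}^{2T}\chi_tz^t\tilde P^tf$. Then $u-z\tilde Pu=\sum_{t=1}^{2T}\pm z^t\tilde P^tf$. Apply the hypothesis to $u(z)$, square, and integrate over the unit circle. This gives
$$\tfrac23T^3\|\tilde P^{2T}f\|^2\le\sum_t\chi_t^2\|\tilde P^tf\|^2\le2TR^2\|f\|^2 .$$

b) We have $|\tilde P^t(x,y)/\tilde\pi_y-1|\le2^{-\lfloor t/T_{\rm rel}\rfloor}/\tilde\pi_*$.

c) At $t=4T_{\rm mix}(\tilde P,1/4)$ the total variation distance is at most $2^{-4}$. The operator $f\mapsto\tilde P^tf-\tilde\pi(f)$ thus has norm at most $1/8$ on $\ell_\infty$ and at most $2$ on $\ell_1(\tilde\pi)$. By interpolation its norm on $\ell_2(\tilde\pi)$ is at most $1/2$. The second claim follows by summing the powers of $\tilde P$. ∎

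### C. Flows

We regard $Q$ as a capacity. Let $a,b$ be measures of equal mass on $U\subseteq V$. A *flow in $U$ from $a$ to $b$* is a function $0\le F(u,v)\le Q(u,v)$ on ordered pairs of distinct nodes of $U$ whose net outflow is $a-b$. A measure $\nu$ is *linked in $U$* if
$$Q(X,U\setminus X)\ge\min\{\nu(X),\nu(U\setminus X)\}\qquad\text{for all }X\subseteq U .$$
Any smaller measure is then linked too. By max-flow min-cut, any $a,b\le\nu$ of equal mass are joined by a flow, since $a(X)-b(X)$ is at most the right-hand side. The definition of $\Phi$ says that $\Phi\pi$ is linked in $V$.

We write $|\nu|$ for total mass, $\pi^U$ for the restriction of $\pi$ to $U$, and $\mathbf e_v$ for the unit mass at $v$.

## III. Fast Mixing Via Two-Layer Circulations

A *two-layer circulation* is a nonnegative flux, conserved everywhere, on a network consisting of the states $V\times\{0,1\}$ and some auxiliary *ports*. The *throughput* of a state or port is the total flux leaving it. There are three kinds of arcs:

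- arcs $(u,i)\to(v,i)$ within a layer;
- arcs $(v,0)\to(v,1)$, which carry exactly $\sigma\pi_v$ for a fixed $\sigma>0$;
- arcs in either direction between a state and a port.

Each port $p$ has throughput $\phi(p)>0$. It sits on an edge or a node of its own, and is joined only to states of the endpoints of that edge, or of that node. We call the circulation *admissible* if the following hold.

**(A1)** The flux of $(u,i)\to(v,i)$ and the throughput of a port on the edge $uv$ are at most $Q(u,v)/10$. The throughput of $(v,i)$ is at most $\pi_v/12$.

**(A2)** There is a set $U_0$ with $\pi(U_0)\ge1/2$ whose boundary is crossed by no arc within a layer. For $u,v\in U_0$, the arcs $(u,0)\to(v,0)$ and $(v,1)\to(u,1)$ carry equal flux, and $(v,0)$ and $(v,1)$ have equal throughput. The total flux $t_0$ leaving $U_0\times\{0\}$ is at most $1/24$.

Note that $t_0\ge\sigma/2$. An admissible circulation defines two chains.

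> **Algorithm 1: From a circulation to a chain**
>
> 1. *The chain $\tilde P_2$.* Give $(v,i)$ the weight $w\pi_v$, where $w=1/2$. Follow an arc with probability equal to its flux divided by the weight of its tail, and otherwise stay put. On entering a port, leave it at once along an arc chosen in proportion to flux.
> 2. *The chain $\tilde P_3$, for lazy $P$.* Use $w=1/6$, and add states $(v,2)$ of weight $2\pi_v/3$. Reroute half of the flux of $(v,0)\to(v,1)$ through $(v,2)$. For $u\ne v$, give $(u,2)\to(v,2)$ the flux $Q(u,v)-Q'(u,v)$, where $Q'(u,v)$ is the total flux from node $u$ to node $v$ in $\tilde P_2$. Define transitions as in step 1.

By (A1), $Q'(u,v)\le Q(u,v)$ for $u\ne v$. Both $Q$ and $Q'$ are balanced at every node, so flux is conserved in layer 2. The throughput of $(v,2)$ is at most $(1+\sigma)\pi_v/2\le13\pi_v/24$. Hence both chains are well defined, the weights are stationary, and every state holds with probability at least $1/6$. The chain $\tilde P_3$ collapses exactly to $P$.

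The successive ports visited by either chain form a Markov chain $K$ with invariant measure $\phi$. For a real function $h$ on the ports, put
$$\mathcal E(h)=\tfrac12\sum_{p,q}\phi(p)K(p,q)\,(h(p)-h(q))^2 .$$

**Lemma 3.1.** Let $\tilde P$ be $\tilde P_2$ or $\tilde P_3$. Suppose that for some $0<\lambda\le1$ and all $h$,
$$\lambda\min_c\sum_p\phi(p)(h(p)-c)^2\le\mathcal E(h).\tag{1}$$
Then $T_{\rm rel}(\tilde P)=O(t_0^2\,\sigma^{-3}\lambda^{-2})$. In particular, $\tilde P$ is ergodic.

The proof is in Appendix A. Inequality (1) makes the time averages of the chain converge. The mirror symmetry in (A2) excludes nearly periodic behavior.

## IV. A Lower Bound on the Grid

The lazy simple random walk on the $k\times k$ grid, with holding at the boundary, has uniform stationary distribution and $\Phi=\Theta(1/k)$. The four-state chain of [1] mixes in $O(k)$ steps. We show that this is impossible if the net currents at each node determine only one axis.

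**Lemma 4.1.** Let $\theta$ be a measurable field of unit vectors on $[0,k]^2$, and let $\Lambda\ge1$. There is $F\in W^{1,2}([0,k]^2)$ such that
$$\int F=0,\qquad\int F^2\ge\frac{k^2}3,\qquad\int(\theta\cdot\nabla F)^2=O(1/\Lambda),\qquad\int|\nabla F|^2=O(\Lambda).$$

*Proof.* Let $M$ be the symmetric matrix field with eigenvalue $\Lambda$ along $\theta$ and $1/\Lambda$ across it, extended by the identity outside the square. By the measurable Riemann mapping theorem [13], there is a quasiconformal homeomorphism $\Psi$ of the plane with $D\Psi\,M\,D\Psi^T=(\det D\Psi)I$ almost everywhere. Identify the image plane with the punctured unit sphere by stereographic projection.

Hersch's lemma [14] states that every non-atomic probability measure on the sphere has a Möbius image with barycenter zero. Apply it to the image of the uniform measure on the square, and let $F_1,F_2,F_3$ be the coordinates of the resulting map. They have mean zero and $\sum_iF_i^2=1$. Moreover, $\sum_i\int\nabla F_i\cdot M\nabla F_i$ is at most twice the area of the sphere. The coordinate with the largest norm is as required. ∎

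**Theorem 4.1.** Let $\tilde P$ be a chain over the $k\times k$ grid with uniform marginal. Suppose that either

a) it has one state per node, or

b) it has at most two states per node and its collapsed chain is reversible.

Then $T_{\rm rel}(\tilde P)$ and $T_{\rm mix}(\tilde P,1/4)$ are $\Omega(k^{4/3})$.

*Proof.* Tile $[0,k]^2$ by unit cells $C_v$, one for each node. For a function $F$, let $F_v$ be its mean on $C_v$. For an edge $e=uv$, let $F_e$ be its mean on the side shared by $C_u$ and $C_v$. Integration by parts gives
$$F_e-F_v=\int_{C_v}b_{v,e}\cdot\nabla F,$$
where $b_{v,e}$ is the outward normal of that side multiplied by the distance from the opposite side. Thus $|b_{v,e}|\le1$.

Let $j_{x,e}$ be the net stationary flux leaving the state $x$ along $e$. On $C_{v(x)}$ put $b_x=\sum_ej_{x,e}b_{v(x),e}$, so that $|b_x|\le2\tilde\pi_x$. In case b), reversibility implies that the fields $b_x$ of the states of a node sum to zero. In both cases there is therefore a single unit field $\theta$ to which all the $b_x$ are parallel.

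Take $F$ from Lemma 4.1 with $\Lambda=k^{2/3}$, and set $f(x)=F_{v(x)}$. Then $f$ has mean zero. The Poincaré inequality on each cell gives $\|f\|^2\ge1/3-O(\Lambda/k^2)$.

For a transition $x\to y$ across $e$, write $f(y)-f(x)=(F_e-F_{v(x)})-(F_e-F_{v(y)})$. For any real $g$ we obtain
$$\langle g,(\tilde P-I)f\rangle=\sum_xg(x)\int_{C_{v(x)}}b_x\cdot\nabla F+\sum_{v(x)\ne v(y)}\tilde Q(x,y)\,(g(y)-g(x))\,(F_e-F_{v(y)}).$$
Since $\sum\tilde Q(x,y)(g(y)-g(x))^2=2\langle g,(I-\tilde P)g\rangle$, the Cauchy–Schwarz inequality bounds the absolute value of this expression by
$$\frac2k\|g\|\,\|\theta\cdot\nabla F\|_{L^2}+\frac1k\sqrt{2\langle g,(I-\tilde P)g\rangle}\;\|\nabla F\|_{L^2}.$$

Let $g$ be the mean-zero solution of $(I-\tilde P^*)g=f$, and put $R=2T_{\rm rel}$. Then $\langle g,(I-\tilde P)f\rangle=\|f\|^2$. By Lemma 2.1 c), $\|g\|\le R\|f\|$, and so $\langle g,(I-\tilde P)g\rangle=\langle f,g\rangle\le R\|f\|^2$. Therefore
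$$\|f\|=O\left(\frac R{k\sqrt\Lambda}+\frac{\sqrt{R\Lambda}}k\right)=O\left(\frac R{k^{4/3}}+\sqrt{\frac R{k^{4/3}}}\right).$$
This forces $R=\Omega(k^{4/3})$. Lemma 2.1 c) gives the same bound for the mixing time. ∎

## V. Two-Layer Chains for General Networks

### A. Partition into Regions

When a measure on edges leaving $U$ is used inside $U$, we identify it with the induced measure on the endpoints in $U$.

**Lemma 5.1.** Let $\gamma=1/24000$, and let $\nu\ne0$ be linked in $U$. Then one of the following holds.

a) For some $v\in U$, the measure $\gamma(\nu+|\nu|\mathbf e_v)$ is linked in $U$.

b) There are a partition $U=U_1\cup U_2$ and a distribution $\iota$ on the edges between the parts such that $\gamma|\nu|\iota\le Q$ and $\gamma(\nu|_{U_j}+|\nu|\iota)$ is linked in $U_j$ for $j=1,2$.

The proof is in Appendix B. It matters that $\gamma$ is a constant, because we apply the lemma for $O(\log\log n)$ rounds.

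A *tree of regions of strength $\kappa$* is a partition of $V$ into regions, together with a tree on these regions. Each tree edge $e$ carries an *interface* $\iota_e$, which is a distribution on the graph edges joining its two regions and satisfies $\kappa\iota_e\le Q$. For a region $U$ put
$$\nu_U=\kappa\Big(\pi^U+\sum_{e\ni U}\iota_e\Big).$$
We require the following of every region.

**(R)** Any $a,b\le\nu_U$ with $|a|=|b|\le\kappa$ are joined by a flow in $U$.

Merging two adjacent regions preserves (R). To see this, send the imbalance between them across their interface $e$ in proportion to $\iota_e$, and apply (R) on each side.

A *backbone* is a rooted tree of regions of the following form. The root $U_0$ has $\pi(U_0)\ge1/2$ and a single child $U_1$. Regions at odd depth are *relays*. They have at most two children, and $U_1$ has exactly one. Regions at positive even depth are *couplers*, and have exactly one child.

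**Lemma 5.2.** For every integer $N\ge2$ there is $\kappa$ with $\Phi/N^{O(1)}\le\kappa\le1$ such that either

a) there is a flow in $V$ from $\kappa\mathbf e_v$ to $\kappa\pi$ for some node $v$, or

b) there is a backbone of strength $\kappa$ with exactly $2N$ couplers.

*Proof.* We maintain a tree of regions of maximum degree three in which each $\nu_U$ is linked in $U$. We start with the single region $V$ and $\kappa=\Phi$. At all times $|\nu_U|\ge\kappa$.

In one round, apply Lemma 5.1 to every region of degree at most two. If its case a) occurs, lower the strength to $\gamma\kappa$ and treat $\mathbf e_v$ as one more interface of that region. Merging all regions then gives conclusion a).

Otherwise these regions are all split, and the two halves of each are joined by the new interface. Every old interface falls into at most four pieces, according to the halves containing its endpoints. Keep the heaviest piece and normalize it. The invariant now holds with strength $\gamma\kappa/4$. At least half of the regions had degree at most two, so their number grows by a factor of at least $3/2$. After $O(\log N)$ rounds there are $m\ge1000N^2$ regions.

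Some tree edge leaves at least $(m-1)/3$ regions on each side. Let $\mathcal T$ be a side of $\pi$-mass at most $1/2$, rooted at its endpoint of this edge. It is a binary tree.

Let $a(\mathcal T)$ be the largest size of a subtree that contains the root and branches only at odd depths. Define $b(\mathcal T)$ likewise for even depths. In terms of the subtrees at the children of the root,
$$a=1+\max_ib_i,\qquad b=1+\sum_ia_i .$$
Hence $ab\ge1+\sum_ia_ib_i$, and $ab\ge|\mathcal T|$ by induction. So some subtree with at least $18N$ regions branches only at depths of one parity. Call its regions of that parity relays, and the others couplers.

Discard the top region if it is a coupler, and keep only the larger branch of the top relay. At least $9N$ regions remain, of which at least a third are relays. Discard all couplers without a child. The number of couplers is now the number of relays minus one, which is at least $2N$. Discard leaves together with their parents until exactly $2N$ couplers remain.

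In the original tree, each component of regions that were not kept is adjacent to exactly one kept region. Merge the component above the top relay into a single region $U_0$. It contains the side opposite to $\mathcal T$, so $\pi(U_0)\ge1/2$. Merge every other component into its kept neighbor. ∎

### B. Algorithm

Put $N=\lceil60000L^2\rceil$. In this subsection and the next, assume that Lemma 5.2 yields a backbone. Set
$$\tau=\frac\kappa{800N^2},\qquad\sigma=\frac\tau{40N}.$$

Let $k$ be the number of leaves. The $k$ leaves and the $k-1$ branching relays have distinct couplers as parents, so $k\le N$. If the subtree of $U$ has $k_U$ leaves and covers the node set $V_U$, put
$$t_U=\tau k_U+\sigma\pi(V_U),\qquad\text{so that}\qquad\tau\le t_U\le2N\tau .$$

For $U\ne U_0$, let $\iota_U$ be the interface between $U$ and its parent. Place a port on each edge in its support, and call this set of ports $\Sigma_U$. Write $\Sigma=\Sigma_{U_1}$ and $t_0=t_{U_0}$.

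The construction has free parameters. They are a distribution $\alpha_U\le4N\iota_U$ on each $\Sigma_U$, subject to $\alpha_{U_1}=\iota_{U_1}$, and a distribution $\zeta\le4N\iota_{U_1}$ on $\Sigma$.

**Algorithm 2: The circulation.** In each region and each layer, choose a flow bounded by $Q/100$ with the source and sink shown below. Sums run over the children $U'$ of $U$.

| Region | Layer 0 | Layer 1 |
|---|---|---|
| root | $t_0\zeta\ \to\ t_{U_1}\iota_{U_1}+\sigma\pi^{U_0}$ | the reverse of the flow in layer 0 |
| inner $U$ | $t_U\iota_U\ \to\ \sum t_{U'}\iota_{U'}+\sigma\pi^U$ | $\sum t_{U'}\alpha_{U'}+\sigma\pi^U\ \to\ t_U\alpha_U$ |
| leaf $U$ | $(t_U-\tau)\iota_U\ \to\ \sigma\pi^U$ | $\tau\iota_U+\sigma\pi^U\ \to\ t_U\alpha_U$ |

The terms $\sigma\pi^U$ are carried by the arcs $(v,0)\to(v,1)$. Every other source term is carried by arcs from the ports to their endpoints in the region. Every other sink term is carried by arcs from those endpoints to the ports.

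Each source and sink is at most $\nu_U/100$ and has mass at most $\kappa/100$, so the flows exist by (R). The ports of $\Sigma_U$ both receive and emit the measure $t_U(\iota_U+\alpha_U)$, with an additional $t_0\zeta$ if $U=U_1$. Thus flux is conserved, and
$$\phi\le24N^2\tau\,\iota_U\le3Q/100\quad\text{on }\Sigma_U.\tag{2}$$
The throughput of $(v,i)$ is at most $(1/100+\sigma)\pi_v$. The circulation is therefore admissible for every choice of the parameters.

### C. Analysis

We now choose the parameters so that (1) holds. The argument is the same for $\tilde P_2$ and $\tilde P_3$.

Let $M_{U,i}(p,q)$ be the flux of trajectories that enter $U\times\{i\}$ from the port $p$ and next leave it through the port $q$. It is determined by the flow in $U\times\{i\}$, and
$$M_{U,i}(p,q)\le\phi(p)K(p,q).\tag{3}$$
Layer 0 is entered only from ports. So the second marginal of $M_{U,0}$ *equals* the port part of its sink, and the first marginal is at most its source. Layer 1 is left only through ports. So the first marginal of $M_{U,1}$ *equals* the port part of its source, and the second marginal is at most its sink.

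The layer-0 flows outside the root do not depend on the parameters, and we fix them first. If $U$ has parent $W$, a *predecessor* of $q\in\Sigma_U$ is a random port $p$ drawn with probability $M_{W,0}(p,q)/(t_U\iota_U(q))$. Start from a port with law $\iota_U$ and take predecessors until $\Sigma$ is reached. Call the resulting sequence the *ancestry of $U$*.

By induction, the law of its port in $\Sigma_W$ is at most
$$(t_W/t_U)\,\iota_W\le2N\iota_W.\tag{4}$$
Likewise, the joint law of the step through $W$ is at most $M_{W,0}/t_U$. There are $O(N)$ steps. By (3) and Cauchy–Schwarz, the ports $p,q$ at any two fixed positions of the ancestry satisfy
$$\mathbb E\,(h(p)-h(q))^2=O(N^2)\,\mathcal E(h)/\tau.\tag{5}$$
For a leaf $\ell$, let $\rho_\ell$ be the law of the last port of its ancestry. This is a distribution on $\Sigma$.

**Lemma 5.3.** Let $S$ be a coupler with child $S'$, and let $\ell,\ell'$ be leaves below $S$, possibly equal. Let $a\le2\rho_\ell$ and $b\le2\rho_{\ell'}$ be distributions. We can choose $\alpha_S$, $\alpha_{S'}$ and the layer-1 flow in $S$ so that the following holds. There are a coupling $(Y,Y')$ of $a$ and $b$ and an event $\mathcal G$ of probability at least $1-\sigma/\tau$ such that, for all $h$ and all choices of the other parameters,
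$$\mathbb E\big[(h(Y)-h(Y'))^2;\mathcal G\big]=O(N^2)\,\mathcal E(h)/\tau .$$

*Proof.* Reweight the ancestry of $\ell$ by the density $a/\rho_\ell$ at its last port. Let $\alpha_{S'}$ be the resulting law of its port in $\Sigma_{S'}$. Reweight the ancestry of $\ell'$ by $b/\rho_{\ell'}$, and let $\alpha_S$ be the resulting law of its port in $\Sigma_S$. Both densities are at most 2. So these parameters are allowed by (4), and (5) remains true after reweighting.

Fix a layer-1 flow in $S$. The measure $M_{S,1}/t_S$ has marginals at most $\alpha_{S'}$ and $\alpha_S$. Its mass is $t_{S'}/t_S\ge1-\sigma/\tau$. Complete it to a coupling $(p,q)$ of $\alpha_{S'}$ and $\alpha_S$, and let $\mathcal G$ be the event that the pair is drawn from the part $M_{S,1}/t_S$. By (3),
$$\mathbb E[(h(p)-h(q))^2;\mathcal G]\le2\mathcal E(h)/\tau .$$
Continue $p$ and $q$ along their reweighted ancestries to ports $Y$ and $Y'$ in $\Sigma$, and apply (5) to each. ∎

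Every interface other than $\iota_{U_1}$ touches exactly one coupler, so the couplers can be set separately. We control the marginals of each coupling, but not the coupling itself. The next lemma shows that this is enough. It is a weighted form of the cut-matching game, combining the random projection of [9] with an entropy potential as in [10].

For random variables $X,Y$, let $\Delta(X,Y)$ be the total variation distance between their joint law and the product of their laws. Suppose $Y$ has law $(a+b)/2$. A coupling of $a$ and $b$ defines a *shuffle step* $Y\to Y^+$: draw a pair from the coupling, and let $Y$ and $Y^+$ be independent uniform choices from that pair. Given $Y$, the step is taken independently of all earlier variables.

**Lemma 5.4.** Let $X,Y$ take values in $\Sigma$. The law of $Y$ can be written as $(a+b)/2$ for distributions $a,b$ such that the shuffle step of *every* coupling of $a$ and $b$ satisfies
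$$I(X;Y^+)\le I(X;Y)-\frac{\Delta(X,Y)^2}{64L}.$$
Here $I$ denotes mutual information in nats.

The proof is in Appendix C.

**Lemma 5.5.** The parameters can be chosen so that (1) holds with $\lambda=\Omega(N^{-8})$.

*Proof.* List the leaves $\ell_1,\dots,\ell_k$ in depth-first order. The lowest common ancestors of consecutive leaves are the $k-1$ branching relays. Reserve the parent of each of these relays for the corresponding pair of leaves. At least $N$ couplers remain. Assign each of them to some leaf below it.

We build a Markov chain $Y_0,\dots,Y_{2N}$ on $\Sigma$, setting one coupler at each step. Start with $Y_0\sim\rho_{\ell_1}$, and do the following for $i=1,\dots,k$.

1. For each coupler assigned to $\ell_i$, apply Lemma 5.4 to $Y_0$ and the current variable, whose law is $\rho_{\ell_i}$. Realize the resulting $a,b$ by Lemma 5.3 with $\ell=\ell'=\ell_i$, and take the shuffle step. The law remains $\rho_{\ell_i}$.
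2. If $i<k$, apply Lemma 5.3 to the reserved coupler with $a=\rho_{\ell_i}$ and $b=\rho_{\ell_{i+1}}$, and move along that coupling.

Both $\Delta(Y_0,Y_j)$ and $I(Y_0;Y_j)$ are nonincreasing in $j$, and $I(Y_0;Y_0)\le\ln n^2\le2L$. If $\Delta(Y_0,Y_{2N})>1/20$, the shuffle steps would remove at least $N/(25600L)>2L$ nats. Hence $\Delta(Y_0,Y_{2N})\le1/20$.

Let $\mathcal G$ be the intersection of the $2N$ events from Lemma 5.3. Its probability is at least $1-2N\sigma/\tau=19/20$. By Cauchy–Schwarz,
$$\mathbb E\big[(h(Y_0)-h(Y_{2N}))^2;\mathcal G\big]=O(N^4)\,\mathcal E(h)/\tau.\tag{6}$$

Write $\rho=\rho_{\ell_1}$ and $\rho'=\rho_{\ell_k}$, and put
$$J(p,q)=\min\big\{\Pr[Y_0=p,\,Y_{2N}=q,\,\mathcal G],\ \rho(p)\rho'(q)\big\}.$$
Then $|J|\ge9/10$. So the set $Z$ of ports $p$ with $J(p,\Sigma)\ge\frac34\rho(p)>0$ has $\rho(Z)\ge3/5$. Choose $\zeta=\rho(\cdot\mid Z)$, which is at most $4N\iota_{U_1}$ by (4). Fix all remaining flows.

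For $p,p'\in Z$, the measures $J(p,\cdot)/\rho(p)$ and $J(p',\cdot)/\rho(p')$ lie below $\rho'$ and have mass at least $3/4$. They therefore share mass at least $1/2$. With $e(p)=\sum_qJ(p,q)(h(p)-h(q))^2/\rho(p)$, it follows that
$$(h(p)-h(p'))^2\le4e(p)+4e(p').$$
Average over $p,p'\sim\zeta$ and use (6). For $c=\mathbb E_\zeta h$ this gives
$$\mathbb E_\zeta(h-c)^2=O(N^4)\,\mathcal E(h)/\tau .$$

Now take any region $U\ne U_0$, and extend its ancestry by one more predecessor, through layer 0 of the root. As in (4), the final port has law at most $(t_0/t_U)\zeta\le2N\zeta$, and (5) still holds. Hence
$$\mathbb E_{\iota_U}(h-c)^2=O(N^5)\,\mathcal E(h)/\tau .$$
Summing over the $O(N)$ interfaces and using (2) proves the lemma. ∎

### D. Mixing Time and Optimality

**Theorem 5.1.** There is an absolute constant $C$ such that the following hold for every irreducible reversible chain $P$ on $n$ states.

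a) There is a chain $\tilde P$ on $V\times\{0,1\}$ with stationary probabilities $\pi_v/2$, whose collapsed flux between distinct nodes is at most $Q$, and with $T_{\rm rel}(\tilde P)\le L^C/\Phi$.

b) If $P$ is lazy, it has a lifting $\tilde P$ on $V\times\{0,1,2\}$ with $T_{\rm rel}(\tilde P)\le L^C/\Phi$.

In both cases,
$$T_{\rm mix}(\tilde P,\epsilon),\ T_{\rm fill}(\tilde P,\epsilon)=O\left(\frac{L^C}\Phi\log\frac1{\epsilon\pi_*}\right).$$

*Proof.* Apply Lemma 5.2 with $N=\lceil60000L^2\rceil$, so that $\kappa\ge\Phi/L^{O(1)}$.

If we obtain a backbone, use Algorithm 2 with the parameters of Lemma 5.5. Then $t_0/\sigma$, $1/\lambda$ and $\kappa/\sigma$ are all $L^{O(1)}$, and Lemma 3.1 gives the bound on $T_{\rm rel}$.

Otherwise put $\sigma=\kappa/100$. In layer 0, use a flow bounded by $Q/100$ from $\sigma\mathbf e_v$ to $\sigma\pi$. In layer 1, use its reverse. Return the flux $\sigma$ from $(v,1)$ to $(v,0)$ through a single port at $v$. This circulation is admissible with $U_0=V$ and $t_0=\sigma$. Since there is only one port, (1) holds with $\lambda=1$, and Lemma 3.1 applies again.

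The last claim follows from Lemma 2.1 b). ∎

Every lifting of $P$ has $T_{\rm mix}(\cdot,1/4)\ge1/(4\Phi)$. This is the bottleneck bound [11, Ch. 7], applied to the preimages of sets of nodes as in [3]. So Theorem 5.1 is optimal up to the logarithmic factors. The same bound lets us compress an arbitrary lifted chain.

**Theorem 5.2.** Let $\hat P$ be any chain over $G$, with any number of states and with marginal $\pi$. There is a chain $\tilde P$ over $G$ with two states per node and the same marginal such that
$$T_{\rm mix}(\tilde P,\epsilon),\ T_{\rm fill}(\tilde P,\epsilon)=O\left(L^C\,T_{\rm mix}(\hat P,1/4)\,\log\frac1{\epsilon\pi_*}\right).$$
If $\pi$ is uniform, $\tilde P$ is doubly stochastic. It then gives an averaging algorithm with two values per node whose $T_{\rm ave}(\epsilon)$ obeys the same bound.

*Proof.* Let $\hat Q$ be the collapsed flux of $\hat P$, and let $P$ be the reversible chain with flux $(\hat Q+\hat Q^T)/2$. Since $\hat Q$ is balanced, symmetrization does not change the flux across any cut. Hence $1/\Phi\le4T_{\rm mix}(\hat P,1/4)$. Apply Theorem 5.1 a) to $P$. ∎

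By Theorem 4.1 a), Theorem 5.2 fails with one state per node. By Theorem 4.1 b), Theorem 5.1 b) fails with two. In both cases the failure is by a polynomial factor.

## VI. A Polynomial-Time Construction

Outside Lemma 5.1, the construction uses only maximum flows, linear algebra, operations on trees and Gaussian projections. Ancestries are Markov chains, so their marginals are matrix products. We count operations on real numbers at unit cost.

**Theorem 6.1.** Given $P$, a randomized algorithm constructs in expected polynomial time chains as in Theorem 5.1, with $L^C$ replaced by $L^{O(\log L)}$.

*Proof.* It suffices to make Lemma 5.1 algorithmic with $\gamma=\Omega(1/L)$, since Lemma 5.2 applies it for $O(\log L)$ rounds. We use the notation of Appendix B.

Räcke's tree decomposition [15] yields, in polynomial time, a list of cuts of a capacitated graph with the following property. Every cut is a symmetric difference of listed cuts whose total capacity is $O(L)$ times its own. The left side of (10) is subadditive under symmetric difference. So if (10) holds for the listed cuts of $S$, it holds for all cuts of $S$ with $28$ replaced by $O(L)$.

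One minimum cut computation finds a small set containing a given set, if there is one. We can therefore detect case a) of Lemma 5.1, or else find a cover by at most $n$ small sets. Uncross the cover into a partition, and color at random until (9) holds for both colors. Starting from $X_j$, keep splitting any part with $d>\delta$ along a listed cut that violates (10). Each split lowers $\sum\psi(d(S))$.

If both colors now have a part contained in no small set, step 3 of Appendix B gives the lemma with $\gamma=\Omega(1/L)$. Otherwise step 2 produces a cover whose cost is lower by at least $W/4-3W/13=W/52$. This is a constant fraction of the cost $2W+1$. The cost lies between $1$ and $n$, so we repeat only $O(L)$ times. ∎

## VII. Related Works

The closest results are the general liftings of Chen, Lovász and Pak [3] and of Jung, Shah and Shin [4]. Both reach $1/\Phi$ up to logarithmic factors. The latter replaces the complete demand graph of [3] by an expander and uses $\tilde O(|E|/\Phi)$ transitions. To our knowledge this was the smallest general construction. Hayes and Sinclair [16] lifted a class of tree-structured chains by local rules. Eberle and Lörler [18] develop bounds on nonreversible relaxation times, with applications to lifted walks on abelian groups.

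Mixing in time proportional to the diameter is possible if the requirements are relaxed. The pseudo-liftings of [4] recover $\pi$ only after conditioning on a subset of the states. The lifts of Apers, Sarlette and Ticozzi [17] that mix in diameter time must be started from prescribed states. Our chains have marginal exactly $\pi$ and mix from every state.

For averaging alone, momentum methods such as that of Olshevsky [19] already give a square-root acceleration with two values per node. They use negative coefficients and so do not define a random walk. Our iteration is nonnegative and can also be run as a single moving token.

The idea of placing different rounds of the cut-matching game in disjoint well-linked clusters is due to Chuzhoy [6]. So is the use of a random coloring of a minimal clustering, which we adapt in Appendix B. Chuzhoy and Li [7] and Chekuri and Chuzhoy [8] organized such clusters into trees, and [7] obtained routing with congestion two. Those results bound the number of paths through an edge or a node. Here a node may carry arbitrarily many paths of different weights, and we must bound the number of routing rules that it uses. We must also give every node its prescribed stationary mass and exclude periodicity.

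The conformal test function in Section IV follows Hersch [14], whose method Spielman and Teng [21] developed for planar graphs. The underlying obstruction is akin to Dykhne's duality for planar conductors [20]. A related limit on mixing by steady planar fluid flows appears in [22].

## VIII. Conclusion

Up to logarithmic factors, everything that lifting can achieve on a network is achieved with one bit of memory. An exact lifting of a lazy reversible chain needs at most three states per node, and the grid shows that both counts are sharp.

Three questions remain open. We do not know the smallest possible power of the logarithm, or whether the polylogarithmic bound can be reached in polynomial time. Nor do we know whether the chain can be built by a distributed algorithm with short messages in about its own mixing time.

## Appendix

### A. Proof of Lemma 3.1

Write $\tilde P=A+DB$. Here $A$ contains the transitions that avoid ports, $D$ those from states to ports, and $B$ those from ports to states. Functions on ports carry the norm of $\ell_2(\phi)$.

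*Step 1: the chain between ports.* With the layers ordered $0,2,1$ (omitting layer 2 for $\tilde P_2$), the matrix $A$ is block upper triangular. A nonnegative block with row sums at most $r$, whose adjoint has row sums at most $r'$, has norm at most $\sqrt{rr'}$. The blocks $A_{00}$, $A_{22}$ and $A_{11}^*$ have row sums at most $1-3\sigma/4$. The off-diagonal blocks have norm $O(\sigma)$. Hence $H=(I-A)^{-1}$ exists and $\|H\|=O(1/\sigma)$. Moreover, $K=BHD$ and $HD\mathbf 1=\mathbf 1$.

Conservation of flux says that $\tilde\pi A+\phi B=\tilde\pi$. By Jensen's inequality, $\|Ay\|^2+\|By\|^2\le\|y\|^2$ for every $y$. For $y=Hg$ we have $Ay=y-g$, so
$$\|BHg\|^2\le\|y\|^2-\|y-g\|^2\le2\|H\|\,\|g\|^2 .$$
The same argument for the reversed circulation gives $\|HD\|^2\le2\|H\|$.

*Step 2: time averages.* Let $f$ be real with mean zero, and put $g=f-\tilde Pf$ and $h=Bf$. Then $f=Hg+HDh$ and $h-Kh=BHg$. Let $c$ be the $\phi$-mean of $h$. By (1),
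$$\lambda\|h-c\|^2\le\mathcal E(h)=\langle h-c,h-Kh\rangle\le\|h-c\|\,\|BHg\| .$$
Therefore
$$\|f\|\le\|f-c\|\le\|Hg\|+\|HD(h-c)\|\le3\|H\|\,\|g\|/\lambda .$$

Put $T=\lceil12\|H\|/\lambda\rceil=O(1/(\sigma\lambda))$. On functions of mean zero, the operator $\frac1T\sum_{t<T}\tilde P^t=\frac1T(I-\tilde P)^{-1}(I-\tilde P^T)$ has norm at most $1/2$. Let $(X_t)$ be the stationary chain. Averaging $\mathbb E|u(X_t)-u(X_0)|^2=2\operatorname{Re}\langle u,u-\tilde P^tu\rangle$ over $t<T$ shows that every complex function $u$ satisfies
$$\operatorname{Var}u\le\max_{t<T}\mathbb E\,|u(X_t)-u(X_0)|^2.\tag{7}$$

*Step 3: periodicity.* Let $f$ be complex with mean zero and $\|f\|=1$. Let $z=e^{i\omega}$ with $|\omega|$ minimal, and put $\eta=\|f-z\tilde Pf\|$. By Lemma 2.1 a), it suffices to show that $\eta=\Omega(\sigma^3\lambda^2/t_0^2)$. Since $t_0\ge\sigma/2$, we may assume that $\eta\le c_0\min(\sigma,1/T)$ for a small absolute constant $c_0$.

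Telescoping gives $\|f-z^t\tilde P^tf\|\le t\eta$, and hence
$$\mathbb E\,|z^tf(X_t)-f(X_0)|^2\le2t\eta.\tag{8}$$
Applying (7) to $|f|$ gives $\operatorname{Var}|f|\le2T\eta$. By Chebyshev's inequality, $|f|\ge1/2$ outside a set of $\tilde\pi$-measure at most $w/8$.

Let $1\le s\le s_0=\lfloor w/(4t_0)\rfloor$, and note that $s_0\ge1$. By (A2), for $u,v\in U_0$,
$$\Gamma(u,v):=w\pi_uA_{00}^s(u,v)=w\pi_vA_{11}^s(v,u).$$
The marginals of $\Gamma$ are at most $w\pi$. Its mass is at least $w/2-st_0\ge w/4$. Hence
$$\sum_{u,v}\Gamma(u,v)\,|f(u,0)|^2\ge w/32 .$$

Consider the four differences
$$f(u,0)-z^sf(v,0),\quad f(v,0)-zf(v,1),\quad f(v,1)-z^sf(u,1),\quad zf(u,1)-f(u,0).$$
Each has squared $\ell_2(\Gamma)$ norm $O(\eta/\sigma)$. For the first and third, use (8) with $t=s\le1/\sigma$. For the others, use (8) with $t=1$ and the fact that $(v,0)\to(v,1)$ carries flux at least $\sigma\pi_v/2$. Multiplied by $1,z^s,z^{s+1},z^{2s}$, the four differences sum to $(1-z^{2s})f(u,0)$. Consequently
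$$|1-z^{2s}|^2=O(\eta/\sigma)\qquad\text{for all }s\le s_0 .$$

Every state holds with probability at least $1/6$, so (8) also gives $|1-z|^2\le12\eta$. The points $z^{2s}$ thus advance in small steps and stay in a short arc around $1$. They cannot wind around the circle, so $|2s_0\omega|=O(\sqrt{\eta/\sigma})$. That is, $\omega^2=O(t_0^2\eta/\sigma)$.

Finally, apply (7) and (8) to $f$ itself:
$$1\le4T\eta+2T^2\omega^2=O(t_0^2\,\sigma^{-3}\lambda^{-2})\,\eta.\qquad∎$$

### B. Proof of Lemma 5.1

Scale $Q$ and $\nu$ so that $|\nu|=1$. Put $\delta=1/200$, so that $\gamma=\delta/120$. For $X\subseteq U$ let
$$d(X)=Q(X,U\setminus X)+\nu(X),$$
and call $X$ *small* if $d(X)\le\delta$.

Suppose some node $v$ lies in no small set, and let $X\ni v$. If $\nu(X)\le1/2$, linkedness gives $2Q(X,U\setminus X)\ge d(X)>\delta$. Otherwise it gives $Q(X,U\setminus X)\ge\nu(U\setminus X)$. In both cases $Q(X,U\setminus X)\ge\gamma\nu(U\setminus X)$, so a) holds. From now on we assume that the small sets cover $U$.

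*Step 1: a cheapest cover.* Choose a cover $\mathcal C$ by small sets that minimizes the cost $\sum d(C)$, and subject to this minimizes $\sum|C|$. We have
$$d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y).$$
So if two members overlapped, one of them could be shrunk at no cost. Hence $\mathcal C$ is a partition. Let $W$ be the total capacity between different parts, so that the cost is $2W+1$. Each part has $Q(C,U\setminus C)\ge\nu(C)$, so $W\ge1/2$.

Color the parts 1 or 2 uniformly and independently. Let $W_j$ be the capacity between different parts that both have color $j$. Its mean is $W/4$. By the Efron–Stein inequality,
$$\operatorname{Var}W_j\le\tfrac14\sum_CQ(C,U\setminus C)^2\le\delta W/2\le\delta W^2 .$$
Thus $\Pr[W_j<W/8]\le64\delta<1/3$, and some coloring has $W_1,W_2\ge W/8$. Let $X_j$ be the union of the parts of color $j$. Then
$$d(X_j)\le W+1\le3W,\qquad\sum_{C\subseteq X_j}d(C)=d(X_j)+2W_j\ge d(X_j)+\frac W4.\tag{9}$$

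*Step 2: a well-connected set of each color.* Put $\psi(x)=x+\frac1{13}(x-\delta/2)_+$. Choose a partition of $X_j$ that minimizes $\sum_S\psi(d(S))$. By (9),
$$\sum_Sd(S)\le\psi(d(X_j))\le d(X_j)+\frac{3W}{13}<\sum_{C\subseteq X_j}d(C).$$
If every part $S$ lay in a small set, it would lie in one of cost at most $d(S)$. This would give a cheaper cover of $U$. So some part $S=S_j$ lies in no small set. In particular, $d(S)>\delta$.

For $Y\subseteq S$ put $\beta(Y)=Q(Y,U\setminus S)+\nu(Y)$. We claim that
$$\min\{\beta(Y),\,\beta(S\setminus Y),\,\delta/2\}\le28\,Q(Y,S\setminus Y).\tag{10}$$
Let $a\le b$ be the two values of $\beta$, and let $e=Q(Y,S\setminus Y)$. Then $a+b=d(S)$, so $b>\delta/2$. Minimality of the partition gives
$$\psi(a+b)\le\psi(a+e)+\psi(b+e)\le\psi(a)+\psi(b)+28e/13 .$$
On the other hand, $\psi(a+b)-\psi(a)-\psi(b)=\min(a,\delta/2)/13$. This proves (10).

*Step 3: extension to a partition.* Let $(U_1,U_2)$ be a cut of $U$ of minimum capacity subject to $S_j\subseteq U_j$. Neither side is small, and $Q(U_1,U_2)\ge\min_j\nu(U_j)$. Hence $Q(U_1,U_2)>\delta/2$. Let $\iota$ be proportional to $Q$ on the cut edges. Then $\iota\le2Q/\delta$, so $\gamma\iota\le Q$.

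By symmetry it remains to prove that $\gamma(\nu|_{U_1}+\iota)$ is linked in $U_1$. Let $Y\subseteq U_1$ and $q=Q(Y,U_1\setminus Y)$. The measure has mass at most $2\gamma$, so we may assume that $q\le\gamma$. Then $28q<\delta/2$. By (10) for $S_1$, after exchanging $Y$ with $U_1\setminus Y$ if necessary, $\beta(Y\cap S_1)\le28q$.

Moving $Y'=Y\setminus S_1$ to $U_2$ cannot decrease the cut. So $Q(Y',U_2)\le q+Q(Y',Y\cap S_1)$, and
$$Q(Y,U_2)\le q+\beta(Y\cap S_1)\le29q .$$
Thus $Q(Y,U\setminus Y)\le30q$, and one of $\nu(Y)$ and $\nu(U\setminus Y)$ is at most $30q$. In the second case $U\setminus Y$ would be a small set containing $S_2$, which is impossible. Hence $\nu(Y)\le30q$, and
$$\gamma(\nu+\iota)(Y)\le\gamma\cdot\frac2\delta\cdot59q\le q.\qquad∎$$

### C. Proof of Lemma 5.4

Let $\rho$ be the law of $Y$, and let $\mu_p$ be the law of $X$ given $Y=p$. Let $u_p=\sqrt{\mu_p}$, regarded as a Euclidean unit vector. For independent $p,p'\sim\rho$,
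$$\Delta(X,Y)\le\mathbb E\|\mu_p-\mu_{p'}\|_{TV}\le\mathbb E\|u_p-u_{p'}\| .$$
So $\Theta:=\mathbb E\|u_p-u_{p'}\|^2\ge\Delta(X,Y)^2$. If $\Theta=0$ there is nothing to prove.

Let $\xi$ be a standard Gaussian vector and put $x_p=\langle u_p,\xi\rangle$. As a function of $\xi$, the quantity $2\operatorname{Var}_\rho x=\mathbb E_{p,p'}(x_p-x_{p'})^2$ has mean $\Theta$ and second moment at most $3\Theta^2$. By the Paley–Zygmund inequality, it is at least $\Theta/2$ with probability at least $1/12$. Since $|\Sigma|\le n^2$, a union bound shows that
$$(x_p-x_q)^2\le8L\|u_p-u_q\|^2\quad\text{for all }p,q,$$
except with probability at most $n^4e^{-4L}\le1/16$. Fix $\xi$ with both properties.

Let $m$ be a median of $x$ under $\rho$. Write $\rho=(a+b)/2$, with $a$ supported on $\{x\le m\}$ and $b$ on $\{x\ge m\}$. Every coupling $(p,q)$ of $a$ and $b$ satisfies
$$8L\,\mathbb E\|u_p-u_q\|^2\ge\mathbb E(x_p-m)^2+\mathbb E(x_q-m)^2\ge2\operatorname{Var}_\rho x\ge\Theta/2 .$$

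In the shuffle step, $X$ and $Y^+$ are independent given the pair $(p,q)$. Given that pair, $X$ has law $\bar\mu=(\mu_p+\mu_q)/2$. Using $D_{KL}(\mu\|\mu')\ge\|\sqrt\mu-\sqrt{\mu'}\|^2$, we obtain
$$\begin{aligned}I(X;Y)-I(X;Y^+)&\ge I(X;Y)-I(X;(p,q))\\&=\tfrac12\,\mathbb E\big[D_{KL}(\mu_p\|\bar\mu)+D_{KL}(\mu_q\|\bar\mu)\big]\\&\ge\tfrac14\,\mathbb E\|u_p-u_q\|^2\ \ge\ \frac{\Delta(X,Y)^2}{64L}.\qquad∎\end{aligned}$$
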